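\documentclass[prl]{revtex4}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsfonts}

\begin{document}

\title{Cooling a metal in finite time: sharp bounds and the III-law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

In a comment on the photon-powered refrigerator of Cleuren et al.~\cite{cleuren12}, Levy, Alicki and Kosloff~\cite{lak} pointed out that its cooling flux $\dot Q_r\propto T_r$ would bring a metal to absolute zero in finite time. As a possible cause they named the neglect of transitions inside the dots, and they showed for one choice of rates that these transitions stop the cooling. We prove that the III-law is enforced by the metal itself, whatever is attached to it. We bound the heat that any device can draw from a metallic lead in a given time, at arbitrary coupling strength. The bounds are sharp for both long and short times. During a short contact of duration $\tau$ the gapless metal behaves as if it had a gap of $4.81\,\hbar/\tau$.
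\par
Following \cite{lak,levy212}, we assume that the cooled bath stays close to equilibrium and describe the approach to absolute zero by an exponent $\zeta$,
\begin{equation}
\label{eq:zeta}
\dot Q=-c_V(T)\frac{dT}{dt},\qquad \frac{dT}{dt}\sim -T^{\zeta},\qquad T\rightarrow 0 .
\end{equation}
Here $Q$ is the heat leaving the cold bath, and $\hbar=k_B=1$. Unattainability requires $\zeta\geq1$. A metal has $c_V=c_1T$, so the flux of \cite{cleuren12} gives $\zeta=0$.
\par
The explanation of \cite{lak} did not settle the matter, because the same flux is obtained with four dots that have no internal transitions~\cite{reply}. The violation has also been attributed to the neglect of level broadening~\cite{reply}, to the weak-coupling approximation~\cite{allah}, to the tuning of the levels~\cite{entin}, and to the neglect of the level spacing of the metal~\cite{sordal}. The closest general result is due to Whitney~\cite{whitney}, who obtained $\zeta\geq1$ from the Bekenstein--Pendry bound $\dot Q\leq\pi NT^2/12$ for $N$ channels~\cite{bek,pendry}. His derivation treats stationary scattering with Hartree interactions, which excludes the Coulomb blockade and the photon absorption used in \cite{cleuren12}. Unattainability has also been proved for driven linear networks~\cite{freitas}, and for general machines with limits on the accessible bath volume and on the work supplied~\cite{masanes}. The bounds below need no restriction of this kind.
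\par
We describe the cold lead by $N$ channels of free electrons, spin included, with a constant density of states. This is the wide-band lead behind the energy-independent tunneling rates of \cite{cleuren12,lak}. Its field $\psi(y)$ is labeled by the time $y$ at which an electron passes the contact, and energies are measured from the chemical potential. A coupling that acts for a time $t_0$ over a length $l$ of the lead touches only a window of $y$ of length $\tau=t_0+l/v_F$.

Everything other than the cold lead, including the hot lead and the photons, will be called the device. It starts in an arbitrary state, uncorrelated with the cold lead. A \emph{stroke} is any unitary operation on the device and on the electrons in the window. Interactions, driving, feedback, strong coupling and memory are all allowed. Let $Q$ be the energy lost by the lead, let $Q_{\max}$ be its supremum over all devices and strokes, and put
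\begin{equation}
x=\frac{\pi T\tau}{2}.
\end{equation}
We establish three statements, which are proved in the appendix.
\par
The first concerns long windows. For all $T$ and $\tau$,
\begin{equation}
\label{eq:long}
\frac{NT}{6}\Big(x-1-\frac{3\pi^2}{4x}\Big)\;\leq\;Q_{\max}\;\leq\;\frac{NT}{6}\,(x-\tanh x).
\end{equation}
Hence $Q_{\max}=\pi NT^2\tau/12-NT/6+O(N/\tau)$. The Bekenstein--Pendry rate holds for every device and at every finite time, and an unavoidable amount $NT/6$ is lost in starting and stopping. The stationary form of the bound does not need the wide band. Let the bath be any ideal Fermi gas with absolutely continuous spectrum. Let the device couple to it through $N$ orbitals of finite energy variance, by a polynomial in their field operators with uniformly bounded operator coefficients. Then
\begin{equation}
\label{eq:steady}
\limsup_{t\rightarrow\infty}\frac{Q(t)}{t}\leq\frac{\pi NT^2}{12},
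\end{equation}
whatever the spectral density of the coupling.
\par
The second statement concerns short windows. Let $j_0=2.4048\ldots$ be the first zero of the Bessel function $J_0$. For $\sinh x\leq1/2$,
\begin{equation}
\label{eq:short}
Q_{\max}\leq 4j_0e^{2\pi}\,\frac{NT}{\sinh^2x}\,\exp\Big(-\frac{\pi j_0}{\sinh x}\Big).
\end{equation}
The exponent is exact. At fixed $N$ and $\tau$,
\begin{equation}
\label{eq:gap}
\lim_{T\rightarrow0}\,T\ln\frac{Q_{\max}}{T}=-E_\tau,\qquad E_\tau=\frac{2j_0}{\tau}.
\end{equation}
Some heat can always be extracted, but the amount is thermally activated. The activation energy depends neither on the device nor on the strength of its coupling.
\par
The third statement modifies the II-law. Suppose that the device has finite entropy before and after the stroke, and let $\Delta S$ be its increase. For any number of channels,
\begin{equation}
\label{eq:clausius}
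Q\leq T\tanh x\;\Delta S,\qquad Q\leq T\coth x\;\Delta S .
\end{equation}
The first inequality limits cooling. The second limits erasure, where $\Delta S<0$. Both coefficients are optimal for every $x$, and the Clausius inequality $Q\leq T\Delta S$ is recovered only as $x\rightarrow\infty$.

As an example, let the device consist of the dots, a finite hot lead $l$ and a finite photon source $s$. Let these start uncorrelated, with the baths in equilibrium, and let the dots return to their initial entropy. Subadditivity of the entropy gives $\Delta S\leq-Q_l/T_l-Q_s/T_s$, so that
\begin{equation}
\frac{Q_r}{T_r\tanh(\pi T_r\tau/2)}+\frac{Q_l}{T_l}+\frac{Q_s}{T_s}\leq0 .
\end{equation}
The cold bath enters the entropy balance with an effective temperature that vanishes as $T_r^2$.
\par
The III-law now follows from Eq.~(\ref{eq:zeta}). By Eq.~(\ref{eq:long}) or Eq.~(\ref{eq:steady}), every refrigerator obeys
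\begin{equation}
T(t)\geq T(0)\,e^{-\pi Nt/12c_1},\qquad \zeta\geq1 .
\end{equation}
In particular, a flux $\dot Q_r=aT_r$ cannot be produced by any Hamiltonian version of the device of \cite{cleuren12} once $T_r<12a/\pi N$. This holds with or without transitions inside the dots, and with or without charging of the baths.

A reciprocating refrigerator is restricted much further. Suppose that its strokes have a fixed window $\tau$ and that the lead equilibrates between them. Equation~(\ref{eq:short}) gives $|dT/dt|\leq{\rm const}\cdot T^{-2}e^{-E_\tau/T}$, and therefore
\begin{equation}
T(t)\geq\big(1-o(1)\big)\frac{E_\tau}{\ln t},\qquad t\rightarrow\infty .
\end{equation}
No finite exponent $\zeta$ is possible. To sustain $\zeta=1$ the window must grow at least in proportion to $1/T$.
\par
Several of the tools come from field theory. The upper bound in Eq.~(\ref{eq:long}) uses the energy inequality of Flanagan~\cite{flanagan} and of Fewster and Hollands~\cite{fh}. Equation~(\ref{eq:clausius}) uses the modular Hamiltonian of an interval~\cite{hislop} and the positivity of the conformal generators. Blanco and Casini~\cite{blanco} combined these two to obtain bounds of Bekenstein type, which is the form that the erasure inequality takes at $T=0$. Thermal energy inequalities appear in \cite{bclr}, and sharp vacuum bounds on the modular energy in \cite{braunstein}. Limits on local energy extraction were studied in \cite{alhambra}, and finite-time corrections to the II-law beyond weak coupling in \cite{shiraishi,rolandi}. To our knowledge these works contain neither the gap $E_\tau$ nor the finite-temperature bounds (\ref{eq:long}) and (\ref{eq:clausius}).

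Our results have limits. The lead is noninteracting, and only Eq.~(\ref{eq:steady}) is proved beyond the wide band. Sharpness refers to the class of all strokes. The strokes constructed below act along the whole window, and the one used for Eq.~(\ref{eq:long}) needs an auxiliary lead in its ground state. We do not determine $Q_{\max}$ at intermediate $x$.
\par
In conclusion, the unattainability of absolute zero in a metal does not rest on imperfections of the refrigerator or on the form of its coupling. It follows from the fact that a finite contact reaches only a finite stretch of the Fermi sea. The same fact fixes the largest cooling rate, an activation energy for short strokes, and the finite-time form of the Clausius inequality.

\section{Appendix}

\emph{Representation of the lead.} We write $I=[-\tau/2,\tau/2]$, $v_0=\tanh x$, $\sigma=2\sinh x$, $h=-i\partial_y$ and $f(\omega)=(e^{\omega/T}+1)^{-1}$. The Fourier transform is $\hat g(\omega)=(2\pi)^{-1/2}\int e^{-i\omega y}g\,dy$.

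Split each channel into two Majorana fields, $\psi=(\chi_1+i\chi_2)/\sqrt2$. For each of the $2N$ species, $\chi(g)=\int g\chi\,dy$ obeys $\chi(g)^\dagger=\chi(\bar g)$ and $\{\chi(g),\chi(g')\}=\int gg'$. Hence $\|\chi(g)\|\leq\|g\|$. The equilibrium state is the vacuum $\Omega$ of a Fock space over $L^2(\mathbb R,d\omega)$~\cite{araki}, with
\begin{equation}
\label{eq:aw}
\chi(g)=b^\dagger(Jg)+b(J\bar g),\qquad Jg=\sqrt f\,\hat g,\qquad L=-\sum_{\rm species}\int\omega\,b^\dagger(\omega)b(\omega)\,d\omega .
\end{equation}
The operator $L$ annihilates $\Omega$ and generates the free evolution, $e^{i\lambda L}\chi(y)e^{-i\lambda L}=\chi(y+\lambda)$. Its expectation is therefore the change in the energy of the lead.

We purify the device and include it in $\Omega$. Let $\mathcal M$ be the von Neumann algebra generated by the $\chi(g)$ with $g\in L^2(I)$. After the usual Jordan--Wigner dressing of the fields with the parity of the device, a stroke is a unitary $U\in B(\mathcal H_{\rm device})\otimes\mathcal M$. Put $\Psi=U\Omega$, and define for each species the one-particle density matrix by $\langle\varphi,\gamma\varphi\rangle=\|b(\varphi)\Psi\|^2$. Then $Q=-\langle L\rangle_\Psi=\sum{\rm Tr}\,\gamma\omega$.

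Locality restricts $\gamma$. Let $J_I$ be the restriction of $J$ to $L^2(I)$, let $u=J_I^\dagger\varphi$, and let $Z$ be the parity of the Fock space. The operator $b(\varphi)-\chi(\bar u)$ anticommutes with the generators of $\mathcal M$, so $Z(b(\varphi)-\chi(\bar u))$ commutes with $U$. Since $b(\varphi)\Omega=0$,
\[
Zb(\varphi)\Psi=[Z\chi(\bar u),U]\,\Omega ,
\]
and this vector has norm at most $2\|u\|$. Thus $\gamma\leq4J_IJ_I^\dagger$. By Douglas' lemma~\cite{douglas}, $\gamma^{1/2}=2J_IB$ with $\|B\|\leq1$. Applying $B$ to an orthonormal basis gives functions $g_n\in L^2(I)$ with
\begin{equation}
\label{eq:bessel}
\gamma=4\sum_n|Jg_n\rangle\langle Jg_n|,\qquad \sum_n|\langle u,g_n\rangle|^2\leq\|u\|^2\quad\mbox{for all }u\in L^2(I).
\end{equation}
Consequently
\begin{equation}
\label{eq:QW}
Q=4\sum_{\rm species}\sum_nW[g_n],\qquad W[g]=\int\omega f(\omega)\,|\hat g(\omega)|^2d\omega .
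\end{equation}
By Eq.~(\ref{eq:bessel}), $\sum_n|\hat g_n(\omega)|^2\leq\tau/2\pi$. The contribution of $\omega>0$ is therefore finite, and $Q$ is well defined in $[-\infty,\infty)$ for every stroke. In proving upper bounds we may assume that $Q$ is finite. Then $\langle|L|\rangle_\Psi<\infty$ and $\sum_n|W[g_n]|<\infty$.

We use two changes of variable, under which $g$ transforms as a half-density, so that its norm is preserved. The kernel of $f(h)$ is $T/[2i\sinh\pi T(y-y'-i0)]$.

The substitution $v=\tanh\pi Ty$ turns this kernel into $1/[2\pi i(v-v'-i0)]$. The lead may thus be regarded as the part $|v|<1$ of a ground state on the whole $v$ line. The window is $|v|\leq v_0$, and time evolution is the flow of $\pi T(1-v^2)\partial_v$.

The further substitution $v=v_0\tanh(s/2)$ maps the window onto the whole $s$ line, and gives the thermal kernel at temperature $1/2\pi$. Let $r=-i\partial_s$, and let $a(r)$ be the Fourier transform of $g$ in the variable $s$. For functions supported in $I$,
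\begin{equation}
\label{eq:f0}
\langle g,f(h)g'\rangle=\int f_0(r)\,\overline{a(r)}\,a'(r)\,dr,\qquad f_0(r)=\frac1{e^{2\pi r}+1},
\end{equation}
where $a'$ is the transform of $g'$.
\par
\emph{Long windows and stationary flux.} We use Theorem 4.1 of \cite{fh} in its operator form. In a chiral conformal field theory of central charge $c$, the energy density smeared with a nonnegative $G\in C_c^\infty(\mathbb R)$ is a self-adjoint operator $H_G$ that obeys
\begin{equation}
\label{eq:qei}
H_G\geq-\frac{c}{12\pi}\int\big(\partial_v\sqrt G\big)^2dv .
\end{equation}
Our $N$ channels on the $v$ line form such a theory with $c=N$. The operator $H_G$ generates the flow of $G\partial_v$ on the fields. The vector $\Omega$ lies in its domain, and $\langle H_G\rangle_\Omega=0$.

Choose $G=\pi T(1-v^2)$ in a neighborhood of $[-v_0,v_0]$. For small $\lambda$ the two flows agree on the window, so $e^{i\lambda L}Ue^{-i\lambda L}=e^{i\lambda H_G}Ue^{-i\lambda H_G}$. Using $e^{-i\lambda H_G}\Omega=\Omega-i\lambda H_G\Omega+o(\lambda)$ and $\langle H_G\rangle_\Omega=0$, we find
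\[
\langle e^{i\lambda H_G}\rangle_\Psi=\langle e^{i\lambda L}\rangle_\Psi+o(\lambda)=1-i\lambda Q+o(\lambda).
\]
The $n$th power of this function at $\lambda/n$ tends to $e^{-i\lambda Q}$. The average of $n$ independent measurements of $H_G$ therefore converges in distribution to $-Q$. Hence $-Q$ is not smaller than the right side of Eq.~(\ref{eq:qei}).

Outside the window we let $\sqrt G$ fall to zero arbitrarily slowly along the $v$ line, so that this region contributes arbitrarily little. What remains is
\[
Q\leq\frac N{12\pi}\int_{-v_0}^{v_0}\frac{\pi Tv^2}{1-v^2}\,dv=\frac{NT}{6}(x-\tanh x).
\]

For the lower bound we use two operations in each channel. Reparametrizations of $y$ and rotations between channels that are smooth and trivial outside $I$ are implemented by unitaries of the local algebra~\cite{wassermann}. For these, $Q=N\int(\pi T^2/12-e)\,dy$. The outgoing energy density $e(y)$ is obtained by applying $-i\partial_y$ at $y=y'$ to the outgoing kernel, after subtracting the ground-state kernel.

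The first operation is $\psi(y)\rightarrow\sqrt{X'}\,\psi(X(y))$. With $u=e^{2\pi TX}$ the kernel becomes $\sqrt{u'(y)u'(y')}/[2\pi i(u(y)-u(y')-i0)]$, which gives
\[
e_1=\frac{z^2/2-z'}{24\pi},\qquad z=\frac{u''}{u'} .
\]
Take $X=y$ for $y\leq-\tau/2$. Let $z$ fall smoothly from $2\pi T$ to $0$ on $[-\tau/2,-\tau/2+\delta]$, and keep $z=0$ up to $y=-\delta$. Since $z\leq2\pi T$ we have $X(-\delta)<0$, so $X$ extends to an odd diffeomorphism of the line. Then $e_1$ is even and vanishes for $\delta\leq|y|\leq\tau/2-\delta$. Each edge of the window carries the energy $T/12+O(\delta)$.

The second operation rotates the channel, by an angle $\theta(y)$, into an auxiliary channel in its ground state. The singular part of the kernel is multiplied by $\cos(\theta(y)-\theta(y'))$, so that $e=e_1\cos^2\theta+\theta'^2/4\pi$. Take $\theta=0$ for $|y|\geq\tau/2-\delta$, $\theta=\pi/2$ for $|y|\leq\delta$, and $\theta$ nearly linear in between. As $\delta\rightarrow0$,
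\[
\frac QN\rightarrow\frac{\pi T^2\tau}{12}-\frac T6-\frac{\pi}{4\tau}.
\]
This completes the proof of Eq.~(\ref{eq:long}).

We turn to Eq.~(\ref{eq:steady}). The invariant subspace generated by $N$ orbitals has spectral multiplicity at most $N$. It therefore embeds in $L^2(\mathbb R,d\omega;\mathbb C^N)$, which is the one-particle space of our lead. The orbitals become functions $g_j(y)$ with $g_j,g_j'\in L^2$. In the interaction picture, the coupling $V(t')$ is a polynomial in the fields smeared with $g_j(y-t')$.

Let $\beta(y)$ be smooth, equal to one on $[-D,t+D]$, and fall to zero on two ramps of fixed shape. Put $G=\beta^2\,dv/dy$. Then $H_G$ acts on test functions as $\beta h\beta$, and an integration by parts gives
\[
\int(\partial_v\sqrt G)^2dv=\int(\beta'^2+\pi^2T^2\beta^2)\,dy=\pi^2T^2(t+2D)+{\rm const}.
\]
For $0\leq t'\leq t$, the norm of $(h-\beta h\beta)g_j(\cdot-t')$ is bounded by a constant times the $H^1$ norm of $g_j$ on $|y|>D$. Hence $\|[L-H_G,V(t')]\|\leq\epsilon_D$, where $\epsilon_D$ is independent of $t$ and tends to zero as $D\rightarrow\infty$. Duhamel's formula gives $\|[L-H_G,U]\|\leq t\epsilon_D$. Both $L$ and $H_G$ have zero mean in $\Omega$, so $Q\leq-\langle H_G\rangle_\Psi+t\epsilon_D$. We apply Eq.~(\ref{eq:qei}), divide by $t$, and let first $t$ and then $D$ tend to infinity. This yields Eq.~(\ref{eq:steady}).
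\par
\emph{An identity for $W$.} Let $g$ be smooth with compact support inside the window, so that $a(r)$ is entire and decays rapidly in horizontal strips. In the variable $s$ we have $h=\frac12\{w,r\}$, where $w=ds/dy=2\pi T(\cosh s+\cosh2x)/\sinh2x$. Equivalently,
\begin{equation}
\label{eq:h}
h=\frac{\pi T}{\sinh2x}\Big(2r\cosh2x+e^{s/2}re^{s/2}+e^{-s/2}re^{-s/2}\Big).
\end{equation}
Multiplication by $e^{\pm s/2}$ sends $a(r)$ to $a_\pm(r)=a(r\pm i/2)$. Define
\[
m(r)=\frac r{e^{2\pi r}-1}>0,\qquad A[g]=\int rf_0|a|^2dr .
\]
Shifting the contour by $i/2$ gives
\[
\int f_0(r)\,\overline{a(r)}\,(r\pm\tfrac i2)\,a(r\pm i)\,dr=-\int m|a_\pm|^2dr,\qquad {\rm Re}\int m\,\overline{a_-}\,a_+\,dr=-A[g].
\]
In the first integral the pole of $f_0$ is cancelled by the factor $r\pm i/2$. In the second we used $m(r-i/2)=-(r-i/2)f_0(r)$. Since $hg$ is supported in $I$, Eqs.~(\ref{eq:f0}) and (\ref{eq:h}) now give, for either sign,
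\begin{equation}
\label{eq:id}
W[g]=2\pi Tv_0^{\pm1}A[g]-\frac{\pi T}{\sinh2x}\int m\,|a_+\pm a_-|^2dr .
\end{equation}
Put $F=e^{-\pi r}a$ and $\delta F(r)=F(r+i/2)-F(r-i/2)$. With the upper sign the identity reads
\begin{equation}
\label{eq:idF}
W[g]=\frac{\pi T}{\sinh2x}\int\Big(\sigma^2rf_0(-r)|F|^2-m(-r)|\delta F|^2\Big)dr .
\end{equation}

The finite difference controls the derivative. The probability density $n(r)=\frac\pi2\,{\rm sech}^2\pi r$ has Fourier transform $(k/2)/\sinh(k/2)$ for $|{\rm Im}\,k|<2\pi$. The function $F$ is a superposition of waves $e^{ikr}$ with ${\rm Im}\,k=\pi$, so $F'=-i\,n*\delta F$. Jensen's inequality gives $|F'|^2\leq n*|\delta F|^2$. Moreover,
\[
\big(n*\max(r,0)\big)(r)=\frac{\ln(1+e^{2\pi r})}{2\pi}\leq m(-r).
\]
The last step is the inequality $\ln(1+\xi)/\xi\leq\ln\xi/(\xi-1)$ for $\xi=e^{2\pi r}$, which holds because $\ln\xi/(\xi-1)$ is decreasing. Hence $\int_0^\infty r|F'|^2\leq\int m(-r)|\delta F|^2$. We have obtained
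\begin{equation}
\label{eq:two}
W[g]\leq2\pi Tv_0^{\pm1}A[g],\qquad W[g]\leq\frac{\pi T}{\sinh2x}\int_0^\infty r\big(\sigma^2|F|^2-|F'|^2\big)dr .
\end{equation}

These inequalities extend to all $g\in L^2(I)$ with finite $W$. Shrinking the support by a dilation and then mollifying approximates $g$ in the norm $\int(1+\max(-\omega,0))|\hat g|^2d\omega$, in which $W$ is continuous. The positive terms on the right are continuous in $\|g\|^2=\int e^{2\pi r}|F|^2dr$. The subtracted terms are lower semicontinuous.
\par
\emph{Short windows: upper bound.} Let $\kappa>0$, $\ell=\min(1,1/\kappa)$ and $R=j_0/\kappa-\ell\geq1.4\,\ell$. We claim that any finite set of the $g_n$ of one species obeys
\begin{equation}
\label{eq:cell}
\sum_n\int_0^\infty r\big(\kappa^2|F_n|^2-|F_n'|^2\big)dr\leq\frac{4R+3}{2\pi\ell^3}\,e^{-2\pi R}.
\end{equation}

On $[0,R]$ the function $q=-\partial_r\ln J_0(\kappa r)\geq0$ satisfies $(rq)'-rq^2=\kappa^2r$. Expanding $\int_0^Rr|F'+qF|^2dr\geq0$ gives
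\[
\int_0^Rr\big(\kappa^2|F|^2-|F'|^2\big)dr\leq Rq(R)\,|F(R)|^2 .
\]
By Bessel's equation, $\sqrt r\,J_0(\kappa r)$ is concave up to its zero at $R+\ell$. It follows that $q(R)\leq1/\ell+1/2R\leq1.4/\ell$.

Divide $[R,\infty)$ into cells $C$ of length $\ell$, the first being $C_0$, and let $F_C$ be the mean of $F$ over $C$. The Cauchy--Schwarz and Poincar\'e inequalities give
\[
|F(R)|^2\leq3|F_{C_0}|^2+\frac\ell2\int_{C_0}|F'|^2,\qquad \int_C|F|^2\leq\ell|F_C|^2+\frac{\ell^2}{\pi^2}\int_C|F'|^2 .
\]
Within a cell $r$ varies by less than a factor of two, and $\kappa\ell\leq1$. The gradient terms produced by these estimates therefore total at most $(0.7+2/\pi^2)\int_R^\infty r|F'|^2$. They are absorbed by the term $-\int_R^\infty r|F'|^2$.

Only the cell means remain. Since $F=e^{-\pi r}a$, Eq.~(\ref{eq:bessel}) gives $\sum_n|F_{n,C}|^2\leq\ell^{-2}\int_Ce^{-2\pi r}dr$. The left side of Eq.~(\ref{eq:cell}) is thus at most
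\[
\frac1{\ell^3}\int_R^\infty\Big[\Big(3R+\frac32\Big)+(r+1)\Big]e^{-2\pi r}dr\leq\frac{4R+3}{2\pi\ell^3}\,e^{-2\pi R},
\]
which proves the claim.

For $\sigma\leq1$ take $\kappa=\sigma$, so that $\ell=1$ and $R=j_0/\sigma-1$. Equations (\ref{eq:QW}), (\ref{eq:two}) and (\ref{eq:cell}) give $Q\leq4NT(4R+3)e^{-2\pi R}/\sinh2x$. With $4R+3\leq4j_0/\sigma$ and $\sinh2x\geq\sigma$, this is Eq.~(\ref{eq:short}).
\par
\emph{Short windows: lower bound.} Let the device be a single level $d$ with occupation $p$, and let $U=\exp[\theta(d^\dagger\psi(g)-\psi(g)^\dagger d)/\|g\|]$. Define $\eta$ by $1-\cos\theta=\eta\|g\|^2$. The stroke changes the one-particle density matrix $f=f(h)$ of one channel into
\[
(1-\eta|g\rangle\langle g|)\,f\,(1-\eta|g\rangle\langle g|)+p\eta'|g\rangle\langle g|,\qquad \eta'=\eta(2-\eta\|g\|^2).
\]
The heat and the change of occupation are therefore
\begin{equation}
\label{eq:level}
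Q=2\eta W[g]-\big(\eta^2\langle g,fg\rangle+p\eta'\big)\langle g,hg\rangle,\qquad \Delta p=\eta'\big(\langle g,fg\rangle-p\|g\|^2\big).
\end{equation}

Fix $\epsilon>0$ and a real $\Phi\in C_c^\infty(-1,j_0+\epsilon)$ with $B_\Phi=\int_0^\infty z(\Phi^2-\Phi'^2)\,dz>0$. One such function is a smoothed version of $J_0(j_0z/z_0)$, cut off at its first zero $z_0\in(j_0,j_0+\epsilon)$. Let $F$ be the convolution of $\Phi(\sigma r)$ with the normalized Gaussian of unit variance. The corresponding $g$ and its derivatives have Gaussian decay in $s$, so Eq.~(\ref{eq:idF}) applies.

Put $z=\sigma r$ and let $x\rightarrow0$. Then $F\rightarrow\Phi(z)$ and $\delta F/\sigma\rightarrow i\Phi'(z)$, with uniform Gaussian tails. By dominated convergence,
\[
W[g]=\frac{\pi T}{\sinh2x}\big(B_\Phi+o(1)\big).
\]
Let $\Lambda=e^{2\pi(j_0+\epsilon)/\sigma}$. The support of $\Phi$ and Eq.~(\ref{eq:h}) give $\|g\|^2=O(\Lambda)$ and $\langle g,hg\rangle=O(T\Lambda/x^2)$. Also $\langle g,fg\rangle\leq\int|F|^2=O(1/x)$. Choosing $p=0$ and $\eta=x^3/\Lambda$, we obtain
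\[
Q=\eta\,\big(2W[g]-O(T)\big)\geq{\rm const}\cdot Tx^2/\Lambda
\]
for small $x$, with a positive constant. Hence $\liminf x\ln(Q_{\max}/T)\geq-\pi(j_0+\epsilon)$. Since $\epsilon$ is arbitrary and $\pi j_0/x=E_\tau/T$, this and Eq.~(\ref{eq:short}) prove Eq.~(\ref{eq:gap}).
\par
\emph{The Clausius inequality.} By Eq.~(\ref{eq:f0}), the map $Jg\mapsto\sqrt{f_0}\,a$ puts the fields of the window in the form (\ref{eq:aw}) at temperature $1/2\pi$. Let $K=-2\pi\sum\int r\,b^\dagger(r)b(r)\,dr$ in this representation. The KMS condition states that $\|e^{-K/2}Y\Omega\|=\|Y^\dagger\Omega\|$ for all $Y\in\mathcal M$.

We first check that $K$ has a finite mean in $\Psi$. The second inequality in Eq.~(\ref{eq:two}), Eq.~(\ref{eq:cell}) with $\kappa^2=\sigma^2+1$, and $\sum_n|W[g_n]|<\infty$ together give $\sum_n\int_0^\infty r|F_n|^2<\infty$. So the contribution of $r>0$ to $\sum_nA[g_n]$ is finite. The first inequality in Eq.~(\ref{eq:two}) then shows that the contribution of $r<0$ is finite as well. Thus $-\langle K\rangle_\Psi=8\pi\sum A[g_n]$, summed over $n$ and over species, and
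\begin{equation}
\label{eq:QK}
Q\leq-Tv_0^{\pm1}\langle K\rangle_\Psi .
\end{equation}

It remains to apply the standard proof of Landauer's principle~\cite{reeb} to $K$. Let $p_j,|j\rangle$ and $p_i',|i'\rangle$ be the eigenvalues and eigenvectors of the initial and final states of the device. Put $U_{ij}=\langle i'|U|j\rangle\in\mathcal M$, and let $E_K$ be the spectral measure of $K$. Then $p_j\|E_K(d\lambda)U_{ij}\Omega\|^2$ is a probability distribution for $(i,j,\lambda)$. Its marginals are $p_i'$ and $p_j$, and the mean of $\lambda$ is $\langle K\rangle_\Psi$. The KMS condition and unitarity give
\[
\big\langle e^{-\lambda}p_i'/p_j\big\rangle\leq\sum_{i,j}p_i'\,\|U_{ij}^\dagger\Omega\|^2=1 .
\]
By Jensen's inequality, $-\langle K\rangle_\Psi\leq\Delta S$. With Eq.~(\ref{eq:QK}) this proves Eq.~(\ref{eq:clausius}).

To see that the coefficients are optimal, let $\eta\rightarrow0$ in Eq.~(\ref{eq:level}). Then $\Delta S\simeq\Delta p\,\ln[(1-p)/p]$, and
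\[
\frac Q{\Delta S}\rightarrow\frac{W[g]-p\langle g,hg\rangle}{\big(\langle g,fg\rangle-p\|g\|^2\big)\ln[(1-p)/p]} .
\]
Take $F(r)=F_0(r-R)$, where $F_0$ is a real Gaussian of unit norm, and let $R\rightarrow\infty$. We have $\langle g,fg\rangle\rightarrow1$, $\|g\|^2={\rm const}\cdot e^{2\pi R}$, and
\[
\frac{W[g]}R\rightarrow2\pi Tv_0-\frac{\pi T\,\|\delta F_0\|^2}{\sinh2x},\qquad \frac{\langle g,hg\rangle}{R\,\|g\|^2}\rightarrow\bar w .
\]
Here $\bar w$ is the mean of $w(s)$ in the normalized wave packet $g$. This packet is a Gaussian centered at $s=0$, and its width is inversely proportional to that of $F_0$.

For $p=e^{-2\pi R}/R$ we have $\Delta S>0$, and the ratio tends to $Tv_0-T\|\delta F_0\|^2/(2\sinh2x)$. For $p=Re^{-2\pi R}$ we have $\Delta S<0$, and the ratio tends to $\bar w/2\pi$. As $F_0$ is made wide, $\|\delta F_0\|\rightarrow0$ and $\bar w\rightarrow w(0)=2\pi T/v_0$. The two ratios therefore approach $T\tanh x$ and $T\coth x$.

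\begin{thebibliography}{99}

\bibitem{cleuren12} B. Cleuren, B. Rutten, and C. Van den Broeck, Phys. Rev. Lett. \textbf{108}, 120603 (2012).

\bibitem{lak} A. Levy, R. Alicki, and R. Kosloff, Phys. Rev. Lett. \textbf{109}, 248901 (2012); arXiv:1208.2600.

\bibitem{levy212} A. Levy, R. Alicki, and R. Kosloff, Phys. Rev. E \textbf{85}, 061126 (2012).

\bibitem{reply} B. Cleuren, B. Rutten, and C. Van den Broeck, Phys. Rev. Lett. \textbf{109}, 248902 (2012).

\bibitem{allah} A. E. Allahverdyan, K. V. Hovhannisyan, and G. Mahler, Phys. Rev. Lett. \textbf{109}, 248903 (2012).

\bibitem{entin} O. Entin-Wohlman and Y. Imry, Phys. Rev. Lett. \textbf{112}, 048901 (2014).

\bibitem{sordal} V. B. S{\o}rdal, J. Bergli, and Y. M. Galperin, arXiv:1511.06157 (2015).

\bibitem{whitney} R. S. Whitney, Phys. Rev. B \textbf{87}, 115404 (2013).

\bibitem{bek} J. D. Bekenstein, Phys. Rev. Lett. \textbf{46}, 623 (1981).

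\bibitem{pendry} J. B. Pendry, J. Phys. A \textbf{16}, 2161 (1983).

\bibitem{freitas} N. Freitas and J. P. Paz, Phys. Rev. E \textbf{95}, 012146 (2017).

\bibitem{masanes} L. Masanes and J. Oppenheim, Nat. Commun. \textbf{8}, 14538 (2017).

\bibitem{flanagan} \'E. \'E. Flanagan, Phys. Rev. D \textbf{56}, 4922 (1997).

\bibitem{fh} C. J. Fewster and S. Hollands, Rev. Math. Phys. \textbf{17}, 577 (2005).

\bibitem{hislop} P. D. Hislop and R. Longo, Commun. Math. Phys. \textbf{84}, 71 (1982).

\bibitem{blanco} D. D. Blanco and H. Casini, Phys. Rev. Lett. \textbf{111}, 221601 (2013).

\bibitem{bclr} D. Blanco, H. Casini, M. Leston, and F. Rosso, J. High Energy Phys. 01 (2018) 154.

\bibitem{braunstein} S. L. Braunstein and Z.-W. Wang, arXiv:2609.27830 (2026).

\bibitem{alhambra} \'A. M. Alhambra, G. Styliaris, N. A. Rodr\'iguez-Briones, J. Sikora, and E. Mart\'in-Mart\'inez, Phys. Rev. Lett. \textbf{123}, 190601 (2019).

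\bibitem{shiraishi} N. Shiraishi and H. Tajima, Phys. Rev. E \textbf{96}, 022138 (2017).

\bibitem{rolandi} A. Rolandi and M. Perarnau-Llobet, Quantum \textbf{7}, 1161 (2023).

\bibitem{araki} H. Araki and W. Wyss, Helv. Phys. Acta \textbf{37}, 136 (1964).

\bibitem{douglas} R. G. Douglas, Proc. Am. Math. Soc. \textbf{17}, 413 (1966).

\bibitem{wassermann} A. Pressley and G. Segal, \emph{Loop Groups} (Oxford University Press, 1986); A. Wassermann, Invent. Math. \textbf{133}, 467 (1998).

\bibitem{reeb} D. Reeb and M. M. Wolf, New J. Phys. \textbf{16}, 103011 (2014).

\end{thebibliography}

\end{document}
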